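\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, enumerate}

\newtheorem{twr}{Theorem}[section]
\newtheorem{lem}[twr]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[On minimal projections onto algebraic polynomials]{On the norm of minimal projections onto algebraic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_n$ be the norm of a minimal projection from $C[-1,1]$ onto the polynomials of degree at most $n$. We prove that $\lambda_n-\frac{4}{\pi^2}\log n$ converges. We identify the limit through a convex extremal problem and show that it lies between $0.484$ and $0.709$, whereas the corresponding constant for the Chebyshev projection is $1.270\ldots$. For every $\eps>0$, a single finite table of corrections to the top Chebyshev coefficients gives projections of norm at most $\lambda_n+\eps$ for all large $n$. We also prove a conjecture of Erd\H{o}s: the Chebyshev nodes minimize the integral of the Lebesgue function of Lagrange interpolation, up to an additive error which tends to zero.
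\end{abstract}
\maketitle

\section{Introduction}

Let $Y$ be a finite-dimensional subspace of a real normed space $X$. A \emph{projection} onto $Y$ is a bounded linear map from $X$ to $Y$ which fixes every element of $Y$. The least possible norm $\lambda(Y,X)$ of such a map is the \emph{relative projection constant}, and a projection of this norm is called \emph{minimal}. As recalled by Kobos and Lewicki \cite{KL}, the theory has three basic tasks:
\begin{enumerate}
\item to compute the relative projection constant,
\item to exhibit a projection attaining it,
\item to decide whether there is only one such projection.
\end{enumerate}
The paper \cite{KL} studies the last task in finite dimensions, by means of the Chalmers-Metcalf operator. We take up the first two, asymptotically, in the example for which that operator was introduced. Thus $X=C[-1,1]$, $Y=\Pi_n$ is the space of algebraic polynomials of degree at most $n$, and $\lambda_n=\lambda(\Pi_n,C[-1,1])$.

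For trigonometric polynomials all three tasks have been completed. The Fourier projection is minimal \cite{Loz} and no other projection is \cite{CHMSW}. Its norm is the Lebesgue constant (see \cite{Wat})
$$L_n=\frac{4}{\pi^2}\log n+1.27035\ldots+o(1).$$
The algebraic problem, already discussed in the survey \cite{CP}, has proved much harder. Beyond the trivial cases $n\le 1$, it has been solved only for $n=2$, by Chalmers and Metcalf \cite{CM}. Foucart and Lasserre \cite{FL} gave numerical bounds for $n\le12$. For large $n$, the best estimates known to us are
$$\frac{4}{\pi^2}(\log n-\log\log n)\le\lambda_n\le L_n.$$
The lower bound is due to Petras \cite{Pet}. The upper bound is the norm of the Chebyshev projection $S_n$, which truncates the expansion $f\sim\frac12a_0(f)+\sum_{j\ge1}a_j(f)T_j$ at degree $n$. These estimates leave open even whether $L_n-\lambda_n$ is bounded.

We determine $\lambda_n$ up to $o(1)$. Put
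$$c_0=\lim_{n\to\infty}\Big(L_n-\frac4{\pi^2}\log (4n)\Big)=0.70850\ldots$$
Our main result (see Theorem \ref{twrmain}) states that
\begin{equation}\label{intro1}
\lambda_n=\frac4{\pi^2}\log n+c_*+o(1),\qquad\text{where}\quad 0.484<c_*\le c_0.
\end{equation}
The constant $c_*$ is given by a convex extremal problem which does not involve $n$. The theorem also shows what nearly minimal projections look like. For every $\eps>0$ there are finitely many numbers $c_{jkl}$, independent of $n$, such that
\begin{equation}\label{intro2}
f\mapsto S_nf+\frac12\sum_{j,k,l} c_{jkl}\,a_{kn+l}(f)\,T_{n-j}
\end{equation}
is a projection of norm at most $\lambda_n+\eps$ for all large $n$.

The number $c_0$ is also the answer to a question about interpolating projections. Their least norm is $\frac2\pi\log n+0.5212\ldots+o(1)$, by a theorem of V\'ertesi \cite{Ver}. Erd\H{o}s \cite{Erd} conjectured that the \emph{integral} of their Lebesgue function $\sum|\ell_k|$ is minimized, up to $o(1)$, by the Chebyshev nodes. The value for these nodes was computed in \cite{BGT}. Recently Tao \cite{Tao} obtained the conjectured lower bound with an error $o(\log n)$, and did so on every subinterval. We prove the conjecture itself (see Theorem \ref{twrerdos}): for any $n+1$ distinct nodes in $[-1,1]$,
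\begin{equation}\label{intro3}
\frac12\int_{-1}^1\sum_{k=0}^n|\ell_k(X)|\,dX\ge\frac4{\pi^2}\log n+c_0-o(1),
\end{equation}
with asymptotic equality for the Chebyshev nodes.

Both results use a local form of the Berman-Marcinkiewicz formula, given in Section \ref{sectprel}. Section \ref{secterdos} contains the proof of (\ref{intro3}). In Section \ref{sectlimit} we treat the phases $nx$ and $nt$ in the kernel of a projection as independent variables, as in two-scale analysis \cite{All}. This leads to the extremal problem defining $c_*$, and to a dual measure which plays the role of the Chalmers-Metcalf operator. In Section \ref{sectmain} we pass between this problem and the original one.

\section{Preliminaries on polynomial projections and a local averaging formula}
\label{sectprel}

Let $\T=\mathbb R/2\pi\mathbb Z$. For $s\in\T$ we denote by $|s|$ the distance from $s$ to $2\pi\mathbb Z$. The symbol $\av{\cdot}_t$ stands for the mean value over $t\in\T$, and similarly for several variables. Throughout, $n$ is large, and $C$ denotes absolute constants.

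The substitution $X=\cos x$ identifies $C[-1,1]$ with the even continuous functions on $\T$, and $\Pi_n$ with the span of $1,\cos x,\ldots,\cos nx$. Every projection has the form $Pf(x)=\int_\T f\,dK_x$ with even measures $K_x$. Its \emph{Lebesgue function} is $\Lambda_P(x)=|K_x|(\T)$, and $\|P\|=\max\Lambda_P$. If $dK_x=K(x,t)\,dt/2\pi$, we call $K$ the \emph{kernel} of $P$. The kernel of $S_n$ is
$$K^0(x,t)=\frac{D_n(x-t)+D_n(x+t)}2,\qquad D_n(s)=\frac{\sin(n+\frac12)s}{\sin\frac s2},$$
and $L_n=\av{|D_n|}$. We write $F_n(s)=\sum_{|j|<n}(1-|j|/n)e^{ijs}$ for the Fej\'er kernel.

We shall need two elementary integrals. Let $n^{-1/2}\le\delta\le\frac12$. Since $|\sin|$ has mean value $\frac2\pi$ and $\int_\delta^\pi ds/\sin\frac s2=2\log\cot\frac\delta4$, an integration by parts over $[\delta,\pi]$ gives
\begin{equation}\label{dirichlet}
\frac1{2\pi}\int_{-\delta}^\delta|D_n(s)|\,ds=L_n-\frac4{\pi^2}\log\frac4\delta+O(\delta).
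\end{equation}
Next, for $x\in[0,\pi]$ put
$$J(x,\delta)=\int_{t\in[0,\pi],\ |t-x|>\delta}\frac{\sin t\,dt}{|\cos x-\cos t|}.$$
As $|\cos x-\cos t|\ge2\sin^2\frac{x-t}2$, we always have $J(x,\delta)=O(\log\frac1\delta)$. If $\sin x\ge2\delta$, then
\begin{equation}\label{J1}
J(x,\delta)=\log\frac{\sin^2x}{4\sin^2\frac\delta2\,(\sin^2x-\sin^2\frac\delta2)}=2\log\frac1\delta+O\Big(\frac{\delta^2}{\sin^2x}\Big).
\end{equation}
Consequently
\begin{equation}\label{J2}
\int_0^\pi J(x,\delta)\sin x\,dx=4\log\frac1\delta+O(\delta).
\end{equation}

By the Berman-Marcinkiewicz formula (see \cite[Chapter 6]{Che}), the average of the translates of any trigonometric projection is the Fourier projection. With a smooth weight in the average, the formula remains true in our setting up to a kernel of small size. Hence, near the diagonal, no projection can have noticeably less mass than $S_n$.

\begin{lem}\label{lemberman}
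Let $q(x)=1$ or $q(x)=\sin x$, and let $P$ be a projection onto $\Pi_n$ with $\int_\T|q|\Lambda_P\,dx=O(\log n)$. Suppose that $\beta\in C^2(\T)$, $\rho=q\beta\ge0$ and $n^{-1/2}\le\delta\le\frac12$. Then
$$2\int_\T\rho(x)\,|K_x|\big((x-\delta,x+\delta)\big)\,dx\ge\Big(L_n-\frac4{\pi^2}\log\frac4\delta\Big)\int_\T\rho-O\big(\delta\|\beta\|_{C^2}\log n\big).$$
\end{lem}

\emph{Proof.} Let $\Delta_x$ be the measures representing $P-S_n$, and put
$$b_{jl}=\iint e^{-i(jx+lt)}q(x)\,d\Delta_x(t)\,dx.$$
Then $b_{jl}=O(\log n)$. Since $P-S_n$ vanishes on $\Pi_n$ and takes values in $\Pi_n$, we have $b_{jl}=0$ unless $|j|\le n+1\le|l|$. For a given $d$, at most $2(|d|+1)$ such pairs satisfy $j+l=-d$.

The image of the measure $\rho(x)\,d\Delta_x(t)\,dx$ under the map $(x,t)\mapsto s=t-x$ has Fourier coefficients $\sum_j\hat\beta(-j-l)b_{jl}$, $l\in\mathbb Z$. The sum of their moduli is
$$O(\log n)\sum_d(|d|+1)|\hat\beta(d)|=O(\|\beta\|_{C^2}\log n),$$
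so this image has a density of the same order. The corresponding image for $S_n$ has the density
$$\frac1{4\pi}\Big(D_n(s)\int_\T\rho+\int_\T\rho(x)D_n(2x+s)\,dx\Big),$$
where the last integral is $O(\sum|\hat\rho(d)|)=O(\|\beta\|_{C^2})$. Hence the image of $\rho(x)\,dK_x(t)\,dx$ has the density $\frac1{4\pi}D_n(s)\int\rho+O(\|\beta\|_{C^2}\log n)$. Its variation on $(-\delta,\delta)$ does not exceed the integral on the left side of the claimed inequality. It remains to apply (\ref{dirichlet}). \qed

\section{The integral of the Lebesgue function of an interpolating projection}
\label{secterdos}

Let $X_k=\cos t_k$, $0\le k\le n$, be distinct nodes with $t_k\in(0,\pi)$, and let $\omega(X)=\prod_k(X-X_k)$. The fundamental polynomials are $\ell_k(X)=\omega(X)/(\omega'(X_k)(X-X_k))$. On $\T$ we define a function and a measure by
$$u(x)=|\omega(\cos x)\sin x|,\qquad\nu=\sum_{k=0}^n\frac{\delta_{t_k}+\delta_{-t_k}}{\omega'(X_k)},$$
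where $\delta_t$ is the unit mass at $t$. Then
\begin{equation}\label{Iuv}
I:=\int_{-1}^1\sum_k|\ell_k(X)|\,dX=\frac14\iint_{\T^2}\frac{u(x)\,dx\,d|\nu|(t)}{|\cos x-\cos t|}.
\end{equation}
Let $\mathsf P_r(s)=\sum_jr^{|j|}e^{ijs}$ be the Poisson kernel, and put
$$u_r(x)=\frac1{2\pi}\int_\T\mathsf P_r(x-t)u(t)\,dt,\qquad v_r(x)=\frac1{2\pi}\int_\T\mathsf P_r(x-t)\,d|\nu|(t).$$
The idea of estimating these two factors separately, and of testing the first one against the sign of a cosine, comes from Tao \cite{Tao}. With Poisson means it gives a pointwise inequality with almost no loss.

\begin{lem}\label{lemprod}
If $0<r^{2n}\le\frac12$, then $u_r(x)v_r(x)\ge\frac2{\pi^2}r^2(1-r^{2n})^2\sin^2x$ for every $x\in\T$.
\end{lem}

\emph{Proof.} Let $z=re^{ix}$ and
$$F(z)=z^{n+2}\,\frac{z-z^{-1}}{2i}\,\omega\Big(\frac{z+z^{-1}}2\Big),\qquad G(z)=\frac{z^{-1}-z}{2\,\omega\big(\frac{z+z^{-1}}2\big)}.$$
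The function $F$ is a polynomial, and $F(e^{it})=e^{i(n+2)t}\omega(\cos t)\sin t$. For real $\alpha$ we have $u(t)\ge\omega(\cos t)\sin t\cdot\sgn\cos((n+2)t+\alpha)$. Expanding $\sgn\cos$ into its Fourier series and taking Poisson integrals, we get
$$u_r(x)\ge\frac4\pi\re\sum_{j\ge0}\frac{(-1)^j}{2j+1}e^{i(2j+1)\alpha}z^{2j(n+2)}F(z).$$
With $\alpha$ chosen so that $e^{i\alpha}F(z)=|F(z)|$, this gives $u_r(x)\ge\frac4\pi(1-r^{2n})|F(z)|$.

Let $\nu_j=\int e^{-ijt}d\nu(t)=\nu_{-j}$. The partial fraction expansion of $1/\omega$ shows that $G(z)=\frac12\nu_0+\sum_{j\ge1}\nu_jz^j$ in the unit disc. Since $G$ has a zero of order $n$ at the origin, $\nu_j=0$ for $|j|<n$. Therefore
$$\int_\T\mathsf P_r(x-t)e^{-int}\,d\nu(t)=z^{-n}G(z)+\bar z^{\,n}G(\bar z),$$
and so $2\pi v_r(x)\ge(1-r^{2n})|z^{-n}G(z)|$. Finally,
$$|F(z)z^{-n}G(z)|=\tfrac14|1-z^2|^2\ge r^2\sin^2x.$$
The lemma follows. \qed

\begin{twr}\label{twrerdos}
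For any $n+1$ distinct nodes in $[-1,1]$ we have
$$\frac12\int_{-1}^1\sum_{k=0}^n|\ell_k(X)|\,dX\ge L_n-\frac4{\pi^2}\log4-O(n^{-1/13}),$$
with an absolute constant in the error term. For the zeros of $T_{n+1}$ the left side equals $L_n-\frac4{\pi^2}\log4+O(n^{-1/13})$.
\end{twr}

\emph{Proof.} By continuity we can assume that the nodes lie in $(-1,1)$. Put $\delta=n^{-1/6}$ and write $I=I_1+I_2$, where $I_1$ is the part of $\sum_k\int_0^\pi|\ell_k(\cos x)|\sin x\,dx$ with $|x-t_k|<\delta$. For the lower bound we can assume that $I\le2L_n$.

Choose $0\le\beta\le1$ equal to $1$ on $[2\delta^{1/4},\pi-2\delta^{1/4}]$, supported in $[\delta^{1/4},\pi-\delta^{1/4}]$, and with $\|\beta\|_{C^2}=O(\delta^{-1/2})$. Then $\int\beta(x)\sin x\,dx=2-O(\delta^{1/2})$. Lemma \ref{lemberman}, applied to the interpolating projection with $q=\sin x$, gives
\begin{equation}\label{I1}
I_1\ge2L_n-\frac8{\pi^2}\log\frac4\delta-O(\delta^{1/2}\log n).
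\end{equation}

Let $\psi$ be equal to $0$ on $[0,\delta]$, equal to $1$ on $[\delta+\delta^2,\pi]$, and linear in between. Define
$$W(x,t)=\frac{\psi(|x-t|)}{|\cos x-\cos t|}\qquad(x,t\in[0,\pi]),$$
and extend $W$ evenly in each variable. This function is symmetric and has Lipschitz constant $O(\delta^{-4})$. For $r=1-n^{-5/6}$, its Poisson mean in both variables therefore differs from $W$ by $O(\delta^{-4}n^{-5/6}\log n)=O(\delta\log n)$. By (\ref{Iuv}) we have $\iint u\,dx\,d|\nu|\le8I$. Hence
$$I_2\ge\frac14\iint W(x,t)u(x)\,dx\,d|\nu|(t)=\frac14\iint W(x,t)u_r(x)v_r(t)\,dx\,dt+O(\delta\log^2n).$$
By symmetry, we can replace $u_r(x)v_r(t)$ with the arithmetic mean of $u_r(x)v_r(t)$ and $u_r(t)v_r(x)$. By Lemma \ref{lemprod}, their geometric mean is at least $\frac2{\pi^2}(1-O(\delta))|\sin x\sin t|$. Thus (\ref{J2}), used with $\delta+\delta^2$ in place of $\delta$, yields
\begin{equation}\label{I2}
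I_2\ge\frac8{\pi^2}\log\frac1\delta-O(\delta\log^2n).
\end{equation}
Adding (\ref{I1}) and (\ref{I2}) we obtain the lower bound.

Now let $N=n+1$ and $t_k=(2k+1)\pi/2N$. Then
$$|\ell_k(\cos x)|=\frac{|K^0(x,t_k)|}N=\frac{|\cos Nx|\sin t_k}{N|\cos x-\cos t_k|}.$$
We use the first expression for $I_1$. Since $|D_n(x+t_k)|\sin x\le2$ and $\frac1N\sum\sin t_k=\frac2\pi+O(\frac1n)$, it gives $I_1\le\frac1\pi\int_{-\delta}^\delta|D_n|+O(\delta\log n)$. For $I_2$, define $\widetilde W$ like $W$, but with the linear part of $\psi$ on $[\delta-\delta^2,\delta]$. The second expression gives
$$I_2\le\frac2{\pi^2}\iint_{[0,\pi]^2}\widetilde W(x,t)\sin x\sin t\,dx\,dt+O\Big(\frac{\delta^{-4}}n\Big)\le\frac8{\pi^2}\log\frac1\delta+O(\delta).$$
Together with (\ref{dirichlet}), this proves the matching upper bound. \qed

\section{The limit extremal problem and its dual measure}
\label{sectlimit}

From now on $w=e^{it}$ and, unless we say otherwise, $z=e^{ix}$. Let $\B_0$ be the real linear span of the functions
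\begin{equation}\label{basis}
z^j\cos(k\phi+lt),\qquad j\ge0,\quad\text{and either}\ \ k\ge2,\ l\in\mathbb Z\ \ \text{or}\ \ k=1,\ l\ge1.
\end{equation}
Let $\B$ be the uniform closure of $\B_0$ on $\{|z|\le1\}\times\T^2$. By Fej\'er's theorem, a continuous function $B(z,t,\phi)$ on this set belongs to $\B$ exactly when:
\begin{itemize}
\item it is holomorphic in $z$, with $B(\bar z,t,\phi)=\overline{B(z,t,\phi)}$ and $B(z,-t,-\phi)=B(z,t,\phi)$;
\item $\av{B}_\phi=0$ and $\av{Be^{-i\phi}}_\phi=w\,h(z,w)$, where $h$ is continuous on the closed bidisc and holomorphic inside.
\end{itemize}
We call $h$ the \emph{first harmonic} of $B$, and we put $\|B\|=\max_x\av{|B|}_{t,\phi}$. The Taylor coefficients of $h$ are real. They are bounded by $\|B\|$, and so are the means $\av{|h(z,w)|}_t$. Define
$$A_0(z,t,\phi)=\frac{e^{i\phi}}{1-z\bar w}+\frac{e^{-i\phi}}{1-zw},\qquad a_B(x,t)=\av{|A_0+B|}_\phi.$$
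The function $a_B$ is even in $t$. Looking at the coefficients of $e^{\pm i\phi}$, we see that
\begin{equation}\label{first}
a_B(x,t)\ge\max\Big\{\Big|\frac1{w-z}+h(z,w)\Big|,\ \Big|\frac1{\bar w-z}+h(z,\bar w)\Big|\Big\}.
\end{equation}
For $x\in(0,\pi)$ and $t\in[0,\pi]$ we have $|x+t|\ge\sin x$, and hence
\begin{equation}\label{sing}
\Big|a_B(x,t)-\frac1{|t-x|}\Big|\le\frac C{\sin x}+\av{|B|}_\phi.
\end{equation}
Thus we can define
$$M_B(x,\delta)=\frac12\int_{t\in[0,\pi],\ |t-x|>\delta}a_B(x,t)\,dt,\qquad\Phi_B(x)=\lim_{\delta\to0}\Big(M_B(x,\delta)-\log\frac1\delta\Big),$$
and finally
\begin{equation}\label{kappa}
\kappa=\inf_{B\in\B_0}\ \sup_{0<x<\pi}\Phi_B(x).
\end{equation}
Since $|\Phi_B-\Phi_{B'}|\le\frac\pi2\|B-B'\|$, the infimum can also be taken over $\B$.

We shall use the conformal map $Z(\zeta)=\tanh(\zeta/2)$ of the strip $|\im\zeta|<\frac\pi2$ onto the unit disc. For $x,t\in(0,\pi)$ we define real numbers $\xi,\tau$ by $z=Z(\xi+\frac{i\pi}2)$ and $w=Z(\tau+\frac{i\pi}2)$. Then $|dx/d\xi|=\sin x=1/\cosh\xi$.

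\begin{lem}\label{lemlower}
We have $\kappa\ge\log2-\sqrt2\log(1+\sqrt2)$.
\end{lem}

\emph{Proof.} Fix $B\in\B_0$ with first harmonic $h$. For complex $c,y$ with $|\im c|+|\im y|\le\frac\pi2$ put
$$H(c,y)=\frac{h(Z(c-y),Z(c+y))}{2\cosh\frac{c-y}2\cosh\frac{c+y}2}.$$
This function is holomorphic, real for real $c,y$, and of size $O(e^{-\max(|\re c|,|\re y|)})$. From now on $c,y$ are real, $\xi=c-y$ and $\tau=c+y$. Put
$$H_1(c,y)=\re H(c+\tfrac{i\pi}2,y),\qquad H_2(c,y)=\re H(c,y-\tfrac{i\pi}2).$$
We have
$$\frac1{Z(\zeta')-Z(\zeta)}=\frac{\cosh\frac\zeta2\cosh\frac{\zeta'}2}{\sinh\frac{\zeta'-\zeta}2},\qquad \Big|2\cosh^2\frac{\xi\pm i\pi/2}2\Big|=\cosh\xi.$$
Moreover, $\sinh(y-\frac{i\pi}2)$ is imaginary, and $\cosh\xi\cosh\tau\le\cosh^2c\cosh^2y$. Therefore (\ref{first}) gives
\begin{equation}\label{strip}
a_B\,dx\,dt\ge\frac{2\,dc\,dy}{\cosh c\cosh y}\max\Big\{\Big|\frac1{2\sinh y}+H_1\Big|,\ |H_2|\Big\}.
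\end{equation}
Write $\alpha=|\sinh c|$ and $\beta=\cosh y$, and define
$$p(c,y)=\frac{\sgn y}{\beta(\cosh c+|\sinh y|)},\qquad q(c,y)=\frac{\sinh y}{(1+\alpha)(1+\beta)(\alpha+\beta)}.$$
Since
$$\beta\cosh c\,(\cosh c+|\sinh y|)\le(1+\alpha)\beta(1+\alpha+\beta)\le(1+\alpha)(1+\beta)(\alpha+\beta),$$
we have $|p|+|q|\le1/(\cosh c\cosh y)$. Hence the right side of (\ref{strip}) is at least
\begin{equation}\label{cert}
\Big(\frac p{\sinh y}+2pH_1-2qH_2\Big)\,dc\,dy.
\end{equation}

We claim that $\iint pH_1=\iint qH_2$. For $y\ne0$ the function $p$ is holomorphic in $|\im c|\le\frac\pi2$. Shifting the line of integration by $-\frac{i\pi}2$, we get
$$\int pH_1\,dc=\int\frac{\sinh y}{\cosh y\,(\sinh^2y+\alpha^2)}\,H(c,y)\,dc.$$
The Poisson formula for a strip gives $H(c,y)=\frac1\pi\int H_2(c,y')\,dy'/\cosh(y-y')$. With $Y=\sinh y$ we have
\begin{multline*}
\frac1\pi\int_{\mathbb R}\frac{\sinh y\,dy}{\cosh y\,(\sinh^2y+\alpha^2)\cosh(y-y')}\\
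=\frac{2\sinh y'}\pi\int_0^\infty\frac{Y^2\,dY}{(Y^2+1)(Y^2+\alpha^2)(Y^2+\cosh^2y')}=q(c,y').
\end{multline*}
All the integrals converge absolutely, so the claim follows from Fubini's theorem.

For fixed $x$, the condition $|y|\le\eps$ describes an interval of values of $t$ which extends by $2\eps(1+O(\eps))\sin x$ on each side of $x$. By (\ref{sing}), uniformly in $x$,
$$\frac12\int_{|y|>\eps}a_B\,dt=\Phi_B(x)+\log\frac1{2\eps\sin x}+O_B(\eps).$$
We average this over $x\in(0,\pi)$, using $\int_0^\pi\log(2\sin x)\,dx=0$, the bound (\ref{cert}) and the claim. We obtain
\begin{align*}
\sup\Phi_B&\ge\lim_{\eps\to0}\Big(\frac1\pi\int_{\mathbb R}\int_{\sinh\eps}^\infty\frac{dY\,dc}{Y(1+Y^2)(\cosh c+Y)}-\log\frac1\eps\Big)\\
&=-\frac1\pi\int_{\mathbb R}\frac{dc}{\cosh c}\int_0^\infty\frac{dY}{(1+Y^2)(\cosh c+Y)}\\
&=-\frac1\pi\int_0^\pi\frac{\frac\pi2\sin s+\sin^2s\,\log\sin s}{1+\sin^2s}\,ds,
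\end{align*}
where $\cosh c=1/\sin s$. Both $\frac12\int_0^\pi\frac{\sin s\,ds}{1+\sin^2s}$ and $-\frac1\pi\int_0^\pi\frac{\log\sin s\,ds}{1+\sin^2s}$ are equal to $\log(1+\sqrt2)/\sqrt2$. This gives the stated value. \qed

We now relate (\ref{kappa}) to projections. Put
$$R(s,\psi)=\re\frac{e^{i\psi}}{1-e^{-is}}=\frac{\sin(\psi+\frac s2)}{2\sin\frac s2},\qquad R_\pm=R(x\pm t,\theta\pm\phi),$$
and define the following functions of $(x,\theta;t,\phi)$:
\begin{gather*}
\K=\re(e^{-i\theta}A_0)=R_-+R_+,\qquad Q_B=\re(e^{-i\theta}B),\\
g_B=|\K+Q_B|-|R_-|-|R_+|.
\end{gather*}
Note that $K^0(x,t)=\K(x,nx;t,nt)$. If $B=\sum c_{jkl}z^j\cos(k\phi+lt)\in\B_0$, then
$$(\K+Q_B)(x,nx;t,nt)=K^0(x,t)+\sum c_{jkl}\cos((n-j)x)\cos((kn+l)t).$$
For large $n$ we have $j\le n<kn+l$ in every term. So this is the kernel of a projection $P_{n,B}$ onto $\Pi_n$, namely of (\ref{intro2}), and
\begin{equation}\label{leb}
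\Lambda_{P_{n,B}}(x)=L_n+\av{g_B(x,nx;t,nt)}_t.
\end{equation}
This suggests considering
$$E_B(x,\theta)=\av{g_B}_{t,\phi}\in[-\infty,\infty).$$
Since $g_B\le\max|B|$, Fatou's lemma shows that $E_B$ is upper semicontinuous on $\T^2$. It is also convex in $B$. For $x\in(0,\pi)$, averaging over $\theta$ gives
\begin{equation}\label{mean}
\av{E_B}_\theta=\frac2{\pi^2}\int_0^\pi\Big(a_B-\frac1{|z-w|}-\frac1{|z-\bar w|}\Big)dt=\frac4{\pi^2}\big(\Phi_B(x)-\log4\big).
\end{equation}
The first equality holds also for $x\in\{0,\pi\}$. For $a\ge b\ge0$ we have $\av{|a+be^{i\phi}|}_\phi\le\sqrt{a^2+b^2}\le a+\frac b2$. Hence, for $x\in[0,\pi]$,
\begin{equation}\label{E0}
\av{E_0}_\theta\le-\frac1{\pi^2}\int_0^\pi\frac{dt}{2\sin\frac{x+t}2}\le-\frac1{\pi^2}\log\frac1{\sin x}.
\end{equation}
In particular, $\Phi_B\le\log4+\frac\pi2\|B\|$.

The norm of $P_{n,B}$ is governed by the maximum of $E_B$, while $\kappa$ involves only its mean over $\theta$. The next lemma shows that this makes no difference after minimization. The reason is that the dual measure is uniformly distributed in the phase $\theta$.

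\begin{lem}\label{lemdual}
We have $\inf_{B\in\B_0}\max E_B=\frac4{\pi^2}(\kappa-\log4)$. Moreover, there is a probability measure $\mu_0$ on $(0,\pi)$ such that
$$\int\log\frac1{\sin x}\,d\mu_0<\infty\qquad\text{and}\qquad\int\Phi_B\,d\mu_0\ge\kappa\quad\text{for all }B\in\B.$$
\end{lem}

\emph{Proof.} Let $\Gamma=\inf_{B\in\B_0}\max E_B=\inf_{B\in\B}\max E_B$. By (\ref{mean}) and Lemma \ref{lemlower}, $\Gamma\ge\frac4{\pi^2}(\kappa-\log4)>-\infty$. The continuous functions on $\T^2$ which majorize some $E_B$, $B\in\B$, form a convex set. It is disjoint from the open convex set $\{f:\max f<\Gamma\}$. By the Hahn-Banach theorem and upper semicontinuity, there is a probability measure $\mu$ on $\T^2$ with
\begin{equation}\label{mu}
\int E_B\,d\mu\ge\Gamma\qquad\text{for all }B\in\B.
\end{equation}
Every $E_B$ is invariant under $(x,\theta)\mapsto(-x,-\theta)$ and $(x,\theta)\mapsto(x,\theta+\pi)$. We can therefore assume the same about $\mu$.

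Fix integers $m\ge1$ and $l$. For $\frac12<r<1$ put $B_r=b_r(z,t,\phi)+b_r(z,-t,-\phi)$, where
$$b_r(z,t,\phi)=\frac{e^{i((2m+1)\phi+lt)}}{1-rz\bar w}.$$
Then $B_r\in\B$. By the triangle inequality, for $|\eps|\le1$,
$$E_{\eps B_r}\le2\av{|R_-+\eps\re(e^{-i\theta}b_r)|-|R_-|}_{t,\phi}.$$
Let $s=x-t\in[-\pi,\pi]$, $\psi=\theta-\phi$ and $\alpha=2m\theta+lx$. Then $R_-=\frac{\sin\psi}s+O(1)$. Moreover,
$$\re(e^{-i\theta}b_r)=\re\frac{e^{i((2m+1)\psi-\alpha+ls)}}{1-re^{-is}}=\frac{\sin((2m+1)\psi-\alpha)}s\,\mathbf 1_{\{|s|>1-r\}}$$
up to an error which is bounded in $L^1(ds)$, uniformly in $r$, $\psi$ and $\alpha$. Hence
$$E_{\eps B_r}(x,\theta)\le\frac2\pi\,\Theta(\eps,\alpha)\log\frac1{1-r}+O_l(1),$$
where
$$\Theta(\eps,\alpha)=\av{|\sin\psi+\eps\sin((2m+1)\psi-\alpha)|-|\sin\psi|}_\psi=\frac{2\eps\cos\alpha}{\pi(2m+1)}+o(\eps)$$
as $\eps\to0$, uniformly in $\alpha$. Letting $r\to1$ in (\ref{mu}), we get $\int\Theta(\eps,2m\theta+lx)\,d\mu\ge0$ for both signs of $\eps$. It follows that $\int\cos(2m\theta+lx)\,d\mu=0$.

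Together with the symmetries of $\mu$, this shows that all Fourier coefficients of $\mu$ with a non-zero frequency in $\theta$ vanish. So $\mu$ is the product of an even measure in $x$ and of $d\theta/2\pi$. Let $\mu_0$ be the image of the former under $x\mapsto|x|$. By (\ref{mu}) with $B=0$ and by (\ref{E0}), the function $\log(1/\sin x)$ is $\mu_0$-integrable. In particular, $\mu_0$ has no mass at $0$ and $\pi$. Now (\ref{mu}) and (\ref{mean}) give
$$\Gamma\le\frac4{\pi^2}\Big(\int\Phi_B\,d\mu_0-\log4\Big)\qquad\text{for all }B\in\B.$$
Thus $\Gamma\le\frac4{\pi^2}(\kappa-\log4)$, and both assertions follow. \qed

\section{Asymptotics of the relative projection constant}
\label{sectmain}

We begin with the upper estimate.

\begin{lem}\label{lemupper}
For every $B\in\B_0$ we have $\limsup_{n\to\infty}(\|P_{n,B}\|-L_n)\le\max E_B$.
\end{lem}

\emph{Proof.} Let $x_n$ be a point at which $\Lambda_{P_{n,B}}$ is maximal. We pass to a subsequence which realizes the upper limit and along which $(x_n,nx_n)\to(x,\theta)$ in $\T^2$. Let $b=\max|B|$, and let $0\le\beta(t)\le1$ be continuous and vanish near $\pm x$. Since $g_B-b\le0$, formula (\ref{leb}) gives
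$$\|P_{n,B}\|-L_n\le b+\av{\beta(t)\big(g_B(x_n,nx_n;t,nt)-b\big)}_t.$$
For every continuous $G$ on $\T^2$ we have $\av{G(t,nt)}_t\to\av G_{t,\phi}$. By uniform continuity, the right side therefore tends to $b+\av{\beta\,(g_B(x,\theta;\cdot,\cdot)-b)}_{t,\phi}$. As $\beta$ increases to $1$ outside $\{\pm x\}$, this number tends to $E_B(x,\theta)$. \qed

For the lower estimate we have to turn an arbitrary projection into an element of $\B$. In the rest of the paper $\delta=n^{-1/4}$. By a \emph{slow weight} we mean a probability density $\rho\in C^2(\T)$ which vanishes outside $(0,\pi)$ and satisfies $\|\rho\|_{C^2}\le\delta^{-1/2}$.

\begin{lem}\label{lemunfold}
There are $B_n\in\B_0$ with $\|B_n\|=O(\log n)$ such that, uniformly over slow weights $\rho$,
$$\int_0^\pi\rho(x)M_{B_n}(x,\delta)\,dx\le\log\frac4\delta+\frac{\pi^2}4(\lambda_n-L_n)+o(1).$$
\end{lem}

\emph{Proof.} Take a minimal projection, and let it be preceded by the convolution with $(n^3F_{n^3}-nF_n)/(n^3-n)$. We get a projection $P$ with $\|P\|\le\lambda_n+o(1)$, whose kernel is $K=K^0+\Delta$ for a finite sum
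$$\Delta(x,t)=\sum_{0\le j\le n<l}d_{jl}\cos jx\cos lt.$$
For a continuous function $f$ on $\T$ define
$$Uf(x,\theta)=\frac1n\sum_{y\in\T:\ ny=\theta}F_n(x-y)f(y).$$
The operator $U$ is positive, $U1=1$ and $\av{Uf}_\theta=\av{F_n(x-y)f(y)}_y$. If $j=kn+j'$ with $0\le j'<n$, then
$$U(\cos j\,\cdot)=\Big(1-\frac{j'}n\Big)\cos(k\theta+j'x)+\frac{j'}n\cos\big((k+1)\theta+(j'-n)x\big).$$
We apply $U$ to $\Delta$ in both variables, and take the part which is odd under $\theta\mapsto\theta+\pi$. By the last formula, the result is $Q_{B_n}$, where
$$B_n=\sum d_{jl}\,\frac jn\,z^{n-j}\,U(\cos l\,\cdot)(t,\phi)\in\B_0.$$
For all $x$ and $\theta$ we have $\av{|Q_{B_n}|}_{t,\phi}\le\|P\|+L_n$. Taking $\theta=0$ and $\theta=\frac\pi2$, we get $\|B_n\|=O(\log n)$.

Since $\K$ is odd under $\theta\mapsto\theta+\pi$, we have
\begin{align*}
\frac2\pi a_{B_n}(x,t)&=\av{|\K+Q_{B_n}|}_{\theta,\phi}\le\av{|\K+(U\otimes U)\Delta|}_{\theta,\phi}\\
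&\le\av{F_n(x-y)F_n(t-u)\,|\K(x,ny;t,nu)+\Delta(y,u)|}_{y,u}.
\end{align*}
Let $\Omega(x,\delta)=\{t\in\T:|t-x|>\delta,\ |t+x|>\delta\}$. Substituting $y=x+\alpha$ and $u=t+\alpha'$, we obtain
$$\frac4{\pi^2}\int_0^\pi\rho(x)M_{B_n}(x,\delta)\,dx\le\av{F_n(\alpha)F_n(\alpha')\,V(\alpha,\alpha')}_{\alpha,\alpha'},$$
where
$$V(\alpha,\alpha')=\int_0^\pi\rho(x)\int_{\Omega(x,\delta)}|\K(x,ny;t,nu)+\Delta(y,u)|\,\frac{dt}{2\pi}\,dx.$$
Always $V=O(\log n)$, and the mass of $F_n$ outside $[-\delta^3,\delta^3]$ is $O(1/(n\delta^3))=O(\delta)$. So it is enough to estimate $V$ for $|\alpha|,|\alpha'|\le\delta^3$.

In this case $\K(x,ny;t,nu)=K^0(y,u)+O(\delta)$, because $|\partial_sR|\le C|s|^{-2}$. Also $u\in\Omega(y,\delta_1)$, where $\delta_1=\delta-2\delta^3$. Therefore
$$V\le\int_\T\rho(y-\alpha)\,|K_y|\big(\Omega(y,\delta_1)\big)\,dy+O(\delta).$$
If $y$ is at distance at least $\delta$ from $0$ and $\pi$, then
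$$|K_y|\big(\Omega(y,\delta_1)\big)\le\|P\|-2|K_y|\big((y-\delta_1,y+\delta_1)\big).$$
The remaining points $y$ have total weight $O(\delta^{1/2})$. Lemma \ref{lemberman} with $q=1$ now gives
$$V\le\|P\|-L_n+\frac4{\pi^2}\log\frac4\delta+O(\delta^{1/2}\log n),$$
which completes the proof. \qed

The last lemma controls only averages in $x$, and only away from the diagonal. We next remove both restrictions. A cut-off near the diagonal has to be holomorphic in $z$, and it has to respect the condition on the first harmonic. Averaging over M\"obius maps makes this possible at a negligible cost.

\begin{lem}\label{lemreg}
Let $b\in\mathbb R$. Suppose that for $n$ in an infinite set there are $B_n\in\B$ with $\|B_n\|=O(\log n)$ such that, uniformly over slow weights $\rho$,
$$\int_0^\pi\rho(x)M_{B_n}(x,\delta)\,dx\le\log\frac1\delta+b+o(1).$$
Then $\kappa\le b$.
\end{lem}

\emph{Proof.} We write $B=B_n$, and $h$ for its first harmonic. We call $x\in(0,\pi)$ \emph{interior} if $\sin x\ge\delta^{1/10}$. All estimates below are uniform over interior points.

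\smallskip
\emph{Step 1. Averaging.} For real $\sigma$ let $r=\tanh\frac\sigma2$ and $m_\sigma(z)=\frac{z+r}{1+rz}$, so that $m_\sigma(Z(\zeta))=Z(\zeta+\sigma)$. We regard $m_\sigma$ also as a map of $\T$. It is odd, it preserves $(0,\pi)$, and its derivative lies between $e^{-|\sigma|}$ and $e^{|\sigma|}$. Define $B^\sigma$ by
$$(A_0+B^\sigma)(z,t,\phi)=|m_\sigma'(w)|\,(A_0+B)(m_\sigma(z),m_\sigma(t),\phi).$$
We have
$$|m_\sigma'(w)|=\frac{w\,m'_\sigma(w)}{m_\sigma(w)},\qquad\frac{m_\sigma'(w)}{m_\sigma(w)-m_\sigma(z)}=\frac1{w-z}-\frac r{1+rw}.$$
It follows that $B^\sigma\in\B$ and $\|B^\sigma\|\le\|B\|+2e^{|\sigma|}$, and that the first harmonic of $B^\sigma$ is
$$\frac{1-m_\sigma(w)^2}{1-w^2}\,h(m_\sigma(z),m_\sigma(w))-\frac r{1+rw}.$$
Let $\gamma$ be the centred Gaussian density with variance $v=(\log n)^{-1/2}$, and put $B^\sharp=\int B^\sigma\gamma(\sigma)\,d\sigma$. Then $B^\sharp\in\B$ and $\|B^\sharp\|=O(\log n)$.

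Let $\delta_1=\delta\exp(v^{1/4})$. If $|\sigma|\le v^{1/4}$, a change of variables gives $M_{B^\sigma}(x,\delta_1)\le M_B(m_\sigma(x),\delta)$. For the other $\sigma$ we use $M_{B^\sigma}(x,\delta_1)=O(\log n+e^{|\sigma|})$. They contribute $o(1)$, since their Gaussian measure is at most $2\exp(-\frac12(\log n)^{1/4})$.

The density of $m_\sigma(x)$, for $\sigma$ distributed according to $\gamma$, is
$$\rho(x')=\gamma(\xi'-\xi)\cosh\xi',$$
where $\xi'$ corresponds to $x'\in(0,\pi)$. Since $d/dx'=-\cosh\xi'\,d/d\xi'$, we have $\|\rho\|_{C^2}\le Cv^{-3/2}\sin^{-3}x$. Thus $\rho$ is a slow weight when $x$ is interior, and the assumption yields
\begin{equation}\label{Msharp}
M_{B^\sharp}(x,\delta_1)\le\log\frac1{\delta_1}+b+o(1).
\end{equation}

\smallskip
\emph{Step 2. The first harmonic $h^\sharp$ of $B^\sharp$.} Let $x,t\in(0,\pi)$. Then $m_\sigma(z)=Z(\xi+\sigma+\frac{i\pi}2)$ and $m_\sigma(w)=Z(\tau+\sigma+\frac{i\pi}2)$. In the integral
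$$\int(1-m_\sigma(w)^2)\,h(m_\sigma(z),m_\sigma(w))\,\gamma(\sigma)\,d\sigma$$
we shift the line of integration by $-\frac{i\pi}2$. The arguments of $h$ become the real numbers $z'=Z(\xi+\sigma)$ and $w'=Z(\tau+\sigma)$. The bound on the Taylor coefficients of $h$ gives
$$(1-w'^2)|h(z',w')|\le\frac{2\|B\|}{1-|z'|}\le\frac{4\|B\|e^{|\sigma|}}{\sin x}.$$
Moreover, $|\gamma(\sigma-\frac{i\pi}2)|=e^{\pi^2/(8v)}\gamma(\sigma)=n^{o(1)}\gamma(\sigma)$ and $|1-w^2|=2\sin t$. Hence
\begin{equation}\label{hsharp}
|h^\sharp(z,w)|\le\frac{n^{o(1)}}{\sin x\sin t}\qquad(x,t\in(0,\pi)).
\end{equation}

\smallskip
\emph{Step 3. A holomorphic cut-off.} Fix $0<\eps<1$, let $d=\delta^{1/2}$, and put
$$\chi(\zeta)=\Big(1+d\,\frac{1+\zeta}{1-\zeta}\Big)^{-\eps}\quad(|\zeta|\le1),\qquad\chi(1)=0.$$
This function is continuous on the closed disc, holomorphic inside, and real on $[-1,1]$. On the circle $\chi(e^{is})=(1+iY)^{-\eps}$ with $Y=d\cot\frac s2$, and so
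\begin{equation}\label{chi1}
|\chi(e^{is})|\le\min\big\{1,C(|s|/d)^\eps\big\},\qquad|1-\chi(e^{is})|\le C\min\{1,d/|s|\}.
\end{equation}
Put $\eta=|\chi|+|1-\chi|-1\ge0$ and let $0<s<\pi$. We have $\eta\le|\arg\chi|\le\eps Y$. For $Y\ge3$ we also have
$$\eta\le\frac{|1-\chi|^2-(1-|\chi|)^2}{2(1-|\chi|)}\le\frac{|\chi|\,(\arg\chi)^2}{2(1-|\chi|)}\le\frac{2\eps^2}{Y^\eps-1}.$$
As $ds/|1-e^{is}|\le|dY|/Y$, integration gives
\begin{equation}\label{chi2}
\int_\T\frac{\eta(e^{is})}{|1-e^{is}|}\,ds\le C\eps\log\frac2\eps.
\end{equation}
Let $\chi_-=\chi(z\bar w)$ and $\chi_+=\chi(zw)$, and define
$$B'=\chi_-\chi_+B^\sharp+\chi_+(1-\chi_-)\,w\,h^\sharp(z,w)e^{i\phi}+\chi_-(1-\chi_+)\,\bar w\,h^\sharp(z,\bar w)e^{-i\phi}.$$
This function has the required symmetries, $\av{B'}_\phi=0$, and its first harmonic is $\chi(zw)h^\sharp(z,w)$. Hence $B'\in\B$. Moreover, $\|B'\|=O(\log n)$.

\smallskip
\emph{Step 4. An estimate of $\Phi_{B'}$.} Let $x$ be interior and $t\in(0,\pi)$. We first observe that
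\begin{equation}\label{small}
\int_0^\pi|1-\chi_-|\Big(|h^\sharp(z,w)|+\frac1{\sin x}\Big)dt=o(1).
\end{equation}
Indeed, where $|t-x|\le\frac12\sin x$ we have $\sin t\ge\frac12\sin x$, so by (\ref{hsharp}) and (\ref{chi1}) this part is at most $n^{o(1)}d/\sin^2x$. Elsewhere $|1-\chi_-|\le Cd/\sin x$, and we use $\av{|h^\sharp|}_t=O(\log n)$.

Put $B''=\chi_-B^\sharp$. This function need not belong to $\B$, but $a_{B''}$, $M_{B''}$ and $\Phi_{B''}$ are defined by the same formulas, and (\ref{sing}) holds for it. We have
$$|B'-B''|\le|1-\chi_+|\big(|B^\sharp|+|h^\sharp(z,\bar w)|\big)+|1-\chi_-|\,|h^\sharp(z,w)|$$
and $|1-\chi_+|\le Cd/\sin x$. Together with (\ref{small}), this shows that $\Phi_{B'}(x)=\Phi_{B''}(x)+o(1)$.

For $|t-x|\le\delta_1$ we have $|\chi_-|\le C\delta^{\eps/2}$. By (\ref{sing}),
$$\Phi_{B''}(x)=M_{B''}(x,\delta_1)-\log\frac1{\delta_1}+O\Big(\frac\delta{\sin x}+\delta^{\eps/2}\log n\Big).$$
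For the other $t$ we write $A_0+B''=\chi_-(A_0+B^\sharp)+(1-\chi_-)A_0$. We have $|A_0|\le|z-w|^{-1}+C/\sin x$, and $a_{B^\sharp}\ge|z-w|^{-1}-|h^\sharp(z,w)|$ by (\ref{first}). Hence
\begin{align*}
a_{B''}&\le a_{B^\sharp}-(1-|\chi_-|)\,a_{B^\sharp}+|1-\chi_-|\av{|A_0|}_\phi\\
&\le a_{B^\sharp}+\frac{\eta(z\bar w)}{|z-w|}+|1-\chi_-|\Big(|h^\sharp(z,w)|+\frac C{\sin x}\Big).
\end{align*}
By (\ref{Msharp}), (\ref{chi2}) and (\ref{small}), we conclude that at interior points
$$\Phi_{B'}(x)\le b+C\eps\log\frac2\eps+o(1).$$

At all other points $\Phi_{B'}\le\log4+\frac\pi2\|B'\|=O(\log n)$. Let $\mu_0$ be the measure from Lemma \ref{lemdual}. Since $\log(1/\sin x)$ is $\mu_0$-integrable, we have $\mu_0\{\sin x<n^{-1/40}\}=o(1/\log n)$. Therefore
$$\kappa\le\int\Phi_{B'}\,d\mu_0\le b+C\eps\log\frac2\eps+o(1).$$
It remains to let $n\to\infty$ and then $\eps\to0$. \qed

The same lemma gives an upper bound for $\kappa$. The test functions come from interpolation at the Chebyshev nodes.

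\begin{lem}\label{lemcheb}
We have $\kappa\le0$.
\end{lem}

\emph{Proof.} Let $r=1-\frac1n$ and $G_n(\psi)=\frac12\big(F_n(\psi-\frac\pi2)-F_n(\psi+\frac\pi2)\big)$. The function $G_n$ is odd, $\av{|G_n|}\le1$ and $\av{G_ne^{-i\psi}}_\psi=-ir$. Define
$$B_n(z,t,\phi)=\frac{2\sin t\;G_n(\phi+t)}{(1-rz\bar w)(1-rzw)}-rA_0(rz,t,\phi).$$
The identity
$$\frac{1-w^2}{(1-rz\bar w)(1-rzw)}=\frac1{1-rz\bar w}-\frac{w^2}{1-rzw}$$
shows that $B_n\in\B$, with the first harmonic $-rw/(1-rzw)$. As $|1-w^2|=2|\sin t|$, it also shows that $\|B_n\|=O(\log n)$.

If $x,t\in[0,\pi]$ and $|t-x|>\delta$, then $A_0(z,t,\phi)-rA_0(rz,t,\phi)=O(1/(n\delta^2))$. Since $|1-r\zeta|^2\ge r|1-\zeta|^2$ for $|\zeta|=1$, we get
$$a_{B_n}(x,t)\le\frac{\sin t}{r|\cos x-\cos t|}+O(\delta^2).$$
Thus $M_{B_n}(x,\delta)\le\frac12J(x,\delta)+o(1)$. For a slow weight $\rho$, formula (\ref{J1}) and the bound $J=O(\log n)$ give
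$$\int_0^\pi\rho(x)J(x,\delta)\,dx=2\log\frac1\delta+O(\delta^{1/2}\log n).$$
So Lemma \ref{lemreg} applies with $b=0$. \qed

We can now prove the main result.

\begin{twr}\label{twrmain}
Let $\kappa$ be defined by (\ref{kappa}). Then:
\begin{enumerate}[(a)]
\item $\lambda(\Pi_n,C[-1,1])=L_n+\frac4{\pi^2}(\kappa-\log4)+o(1)$ as $n\to\infty$.
\item $\log2-\sqrt2\log(1+\sqrt2)\le\kappa\le0$. Consequently, (\ref{intro1}) holds with $c_*=c_0+\frac4{\pi^2}\kappa$.
\item For every $\eps>0$ there is $B\in\B_0$ such that the projections $P_{n,B}$, given by (\ref{intro2}), satisfy $\|P_{n,B}\|\le\lambda(\Pi_n,C[-1,1])+\eps$ for all sufficiently large $n$.
\end{enumerate}
\end{twr}

\emph{Proof.} Part (b) is contained in Lemmas \ref{lemlower} and \ref{lemcheb}, once (a) is known. Put $\Gamma=\frac4{\pi^2}(\kappa-\log4)$. By Lemmas \ref{lemdual} and \ref{lemupper}, for every $\eps>0$ there is $B\in\B_0$ with
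$$\limsup_{n\to\infty}(\lambda_n-L_n)\le\limsup_{n\to\infty}(\|P_{n,B}\|-L_n)\le\Gamma+\frac\eps2.$$
On the other hand, take any real number
$$b>\log4+\frac{\pi^2}4\liminf_{n\to\infty}(\lambda_n-L_n).$$
The functions from Lemma \ref{lemunfold} satisfy the assumption of Lemma \ref{lemreg} along a subsequence, so $\kappa\le b$. Hence $\liminf(\lambda_n-L_n)\ge\Gamma$. This proves (a) and (c). \qed

In particular, the excess $\|S_n\|-\lambda_n$ of the Chebyshev projection tends to a limit, which lies between $0.561$ and $0.787$. We do not know a closed form for $\kappa$, and our proof gives no rate of convergence in part (a). The coefficients in part (c) come from the convex problem of Lemma \ref{lemdual} and are not given by an explicit formula. The third task from the Introduction, that is, deciding whether a minimal projection onto $\Pi_n$ is unique, is not settled by these results. Numerical evidence against uniqueness can be found in \cite{FL}.

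\end{document}
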